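\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}

\title{Cutting and pasting Hodge numbers without resolution of singularities}
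\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether the Hodge numbers of smooth proper varieties in characteristic $p$ are invariant under cutting and pasting. We establish two cases, in every dimension and characteristic, with no restriction on the singularities of the pieces. First, two varieties have the same Hodge numbers if they have isomorphic open subsets whose complements have isomorphic formal neighbourhoods. Second, the same holds for two varieties over a common base whose reduced fibres are isomorphic compatibly with the classes of the ambient tangent bundles. In particular, the Hodge numbers of the smooth projective total space of a flat family depend only on the fibres. In the second case we also show that each integral Chow motive is a direct summand of a multiple of the other. The general question remains open.
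\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field, and for a smooth proper $k$-variety $X$ let $h^{i,j}(X)=\dim_k H^j(X,\Omega^i_X)$. In characteristic zero, mixed Hodge theory shows that these numbers depend only on the class of $X$ in the Grothendieck ring $K_0(\mathrm{Var}_k)$. This is the last step in Kontsevich's proof that $K$-equivalent varieties have equal Hodge numbers. Refinements for Chow motives are due to Gillet--Soul\'e \cite{GS} and Bittner \cite{Bit}. All of these arguments use resolution of singularities.

In characteristic $p$, Hodge numbers are affected by $p$-torsion and cannot be recovered from $\ell$-adic cohomology. Alterations do not suffice either, since their degrees may be divisible by $p$.

\begin{question}\label{q}
Let $X$ and $Y$ be smooth proper varieties over a perfect field of characteristic $p$ with $[X]=[Y]$ in $K_0(\mathrm{Var}_k)$. Is $h^{i,j}(X)=h^{i,j}(Y)$ for all $i,j$?
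\end{question}

The closest earlier work is that of Annala--Satriano--Sundbo \cite{ASS}. For projective varieties they answer Question~\ref{q} positively, assuming that every reduced $k$-scheme has a projective resolution. Under the same assumption they answer a question of de Fernex and Mere on the Hodge numbers of $K$-equivalent varieties. Without it, they treat birational Calabi--Yau varieties of dimension at most four.

We do not settle Question~\ref{q} in general. We answer it unconditionally in two situations, in which the dimension, the characteristic and the singularities of the pieces are arbitrary. The first concerns a single cut.

\begin{theorem}[Corollary~\ref{cor:reglue}]\label{thm:A}
Let $X$ and $Y$ be smooth proper $k$-varieties of pure dimension $d$, and let $Z\subset X$ and $Z'\subset Y$ be closed subsets. Suppose that $X\setminus Z\simeq Y\setminus Z'$, and that the completions $\widehat X_Z$ and $\widehat Y_{Z'}$ are isomorphic formal $k$-schemes. Then $h^{i,j}(X)=h^{i,j}(Y)$ for all $i,j$.
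\end{theorem}

No compatibility between the two isomorphisms is required.

\begin{remark}
Under these hypotheses, $H^*(X,\Omega^i)$ and $H^*(Y,\Omega^i)$ lie in long exact sequences whose remaining terms agree. That is not enough. The boundary maps are unrelated, and the remaining terms are usually infinite dimensional, so the sequences do not even compare Euler characteristics. We replace local cohomology by a finite-dimensional subspace $\Pi_Z(X)$, its \emph{pure part}, and prove that $h^{i,j}(X)-\dim\Pi^{i,j}_Z(X)$ depends only on $X\setminus Z$ (Proposition~\ref{prop:excision}).
\end{remark}

The second situation allows any number of pieces, provided that they are indexed by a common base.

\begin{definition}\label{def:fibrewise}
Let $X\to S$ and $Y\to S$ be morphisms of $k$-varieties with $X$ and $Y$ smooth. We say that $X$ and $Y$ \emph{agree at} a point $s\in S$ if there is an isomorphism of $\kappa(s)$-schemes $\varphi\colon (X_s)_\red\to (Y_s)_\red$ such that
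\[
[T_X|_{(X_s)_\red}]=\varphi^*[T_Y|_{(Y_s)_\red}]\quad\text{in } K^0((X_s)_\red).
\]
\end{definition}

If $X$ and $Y$ agree at every point of $S$, then spreading out shows that they are piecewise isomorphic, so $[X]=[Y]$. Below, $\fh(X)$ is the Chow motive of $X$ with integer coefficients.

\begin{theorem}[Propositions~\ref{prop:summand} and~\ref{prop:realization}]\label{thm:B}
Let $X$ and $Y$ be smooth proper $k$-varieties of pure dimension $d$, with morphisms to a $k$-variety $S$. Suppose that they agree at every point of $S$.
\begin{enumerate}
\item For some $N$, the motive $\fh(X)$ is a direct summand of $\fh(Y)^{\oplus N}$, and $\fh(Y)$ is a direct summand of $\fh(X)^{\oplus N}$.
\item Let $R$ be a noetherian local ring and $\Phi$ an additive functor from Chow motives to finitely generated $R$-modules. Then some $R$-linear combination of cycles on $X\times_SY$ induces an isomorphism $\Phi(\fh(X))\simeq\Phi(\fh(Y))$.
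\end{enumerate}
In particular, $h^{i,j}(X)=h^{i,j}(Y)$ for all $i,j$.
\end{theorem}

Part (1) is of interest in characteristic zero as well. There, the equality $[X]=[Y]$ yields an isomorphism of motives only after an auxiliary motive is added to both sides. For flat families, the condition on tangent bundles is automatic.

\begin{corollary}\label{cor:flat}
Let $X$ and $Y$ be smooth projective $k$-varieties of pure dimension $d$, flat over a $k$-variety $S$. If $X_s\simeq Y_s$ as $\kappa(s)$-schemes for every point $s\in S$, then the conclusions of Theorem~\ref{thm:B} hold.
\end{corollary}

We also obtain a case of the question on $K$-equivalence in all dimensions.

\begin{corollary}\label{cor:flop}
Let $k$ be algebraically closed, and let $S$ be an integral normal proper $k$-variety whose singularities are hypersurface singularities of multiplicity two. Let $X\to S\leftarrow Y$ be small projective birational morphisms from smooth varieties. Suppose that $S$ carries a Weil divisor $D$ whose strict transform is relatively ample on $X$ and relatively anti-ample on $Y$. Then the conclusions of Theorem~\ref{thm:B} hold.
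\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:A} relies on the action of correspondences on Hodge cohomology with supports, due to Chatzistamatiou--R\"ulling \cite{CR}. Comparing two compactifications through the closure of a graph is also their method, and is close to the construction of weight complexes in \cite{GS}. What we add is the finiteness and formal invariance of the pure part.

The proof of Theorem~\ref{thm:B} uses the relative correspondences of Corti--Hanamura \cite{CH}. Filtering a convolution algebra by supports, and reading multiplicities from intersection forms on fibres, are familiar techniques \cite{CG,dCM,JMW}. We apply them directly to Chow groups, because Hodge cohomology has no suitable theory of constructible sheaves. The isomorphisms of fibres in Definition~\ref{def:fibrewise} need not extend to neighbourhoods. They nevertheless define double centralizers, in the sense of \cite{Joh}, of the subquotients of the support filtration, and so they act on simple modules.
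\end{remark}

\subsection{Notations and conventions}
\begin{enumerate}
\item Throughout, $k$ is a perfect field. A variety is a separated scheme of finite type over $k$, not necessarily irreducible. Points are scheme-theoretic points, and $\kappa(s)$ is the residue field of $s$. Unadorned products and tensor products are over $k$.
\item A closed subset carries its reduced structure. We write $K^0$ for the Grothendieck group of vector bundles.
\item For $X$ smooth and $Z\subset X$ closed, we put $H^{i,j}_Z(X)=H^j_Z(X,\Omega^i_X)$ and $H_Z(X)=\bigoplus_{i,j}H_Z^{i,j}(X)$. We omit $Z$ when $Z=X$.
\item We follow \cite{Ful} for Chow groups, refined Gysin maps and Segre classes. Chow motives are formed from smooth proper varieties, and a cycle on $X\times Y$ is read as a correspondence from $X$ to $Y$.
\end{enumerate}

\section{The pure part of Hodge cohomology with supports}

In this section we prove Theorem~\ref{thm:A}. We first define the pure part, then show that it is finite dimensional and depends only on the formal neighbourhood. Finally we compare two compactifications of one open variety.

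\subsection{Correspondences with supports}
By a \emph{pair} $(X,Z)$ we mean a smooth proper variety $X$ and a closed subset $Z$. We use the following results of \cite[\S1.3, \S2, \S3.1]{CR}.

\begin{enumerate}
\item[(a)] An integral closed subscheme $W$ of codimension $c$ in a smooth variety $V$ has a class $\cl(W)\in H^{c,c}_W(V)$. Its germ at the generic point $\eta$ of $W$ is, up to a sign depending only on $c$, the generalized fraction
\begin{equation}\label{eq:symbol}
\begin{bmatrix}dt_1\wedge\cdots\wedge dt_c\\ t_1,\dots,t_c\end{bmatrix}\in H^c_{\mathfrak m_\eta}(\Omega^c_{V,\eta}),
\end{equation}
where $t_1,\dots,t_c$ is a regular system of parameters of $\cO_{V,\eta}$.

\item[(b)] A \emph{correspondence} from $(X,Z)$ to $(Y,Z')$ is a class $\alpha\in\CH_*(G)$, where $G\subset X\times Y$ is closed and $G\cap(Z\times Y)\subset X\times Z'$. It induces a $k$-linear map
\[
\alpha_*\colon H_Z(X)\to H_{Z'}(Y),\qquad a\mapsto p_{2*}(p_1^*a\cup\cl(\alpha)).
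\]
This map is unchanged if $G$ is enlarged subject to the same condition. The construction is compatible with composition, which is defined by refined intersection. The diagonal, viewed as a correspondence from $(X,Z)$ to $(X,X)$, induces the map $\iota\colon H_Z(X)\to H(X)$ that forgets supports.

\item[(c)] Pushforward satisfies the projection formula and commutes with smooth base change.
\end{enumerate}

If $X$, $Y$ and $\alpha$ all have pure dimension $d$, then $\alpha_*$ preserves bidegrees. In particular, each $H^{i,j}$ is an additive functor on Chow motives.

\begin{definition}
Let $(X,Z)$ be a pair. The \emph{pure part} $\Pi_Z(X)\subset H_Z(X)$ is the $k$-span of all classes $\alpha_*(a)$, where $P$ is a smooth proper variety, $a\in H(P)$, and $\alpha\in\CH_*(P\times Z)$ is viewed as a correspondence from $(P,P)$ to $(X,Z)$.
\end{definition}

This subspace is bigraded, since we may take $P$ connected, $a$ homogeneous and $\alpha$ prime. By (b), every correspondence from $(X,Z)$ to $(Y,Z')$ maps $\Pi_Z(X)$ into $\Pi_{Z'}(Y)$.

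\begin{construction}\label{cons:kunneth}
Let $I$ be the ideal of $Z$ in $X$, let $Z_n$ be the subscheme defined by $I^n$, and put
\[
\mathsf E_n(X,Z)=\bigoplus_{i,j}\Ext^j_X(\cO_{Z_n},\Omega^i_X).
\]
Then $H_Z(X)=\varinjlim_n\mathsf E_n(X,Z)$ by \cite[Exp.~II]{SGA2}. Each $\mathsf E_n(X,Z)$ is finite dimensional, because $X$ is smooth and proper.

Let $P$ be smooth and proper. As $\cO_{Z_n}$ is a perfect complex on $X$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\mathsf E_n(P\times X,P\times Z)\simeq H(P)\otimes\mathsf E_n(X,Z).
\end{equation}
In the colimit we get $H_{P\times Z}(P\times X)\simeq H(P)\otimes H_Z(X)$. Suppose that $\alpha\in\CH_*(P\times Z)$ has class $\sum_m b_m\otimes h_m$, with all $b_m$ and $h_m$ homogeneous. By (c), for homogeneous $a\in H(P)$ we have
\begin{equation}\label{eq:action}
\alpha_*(a)=\sum_m\pm\,\mathrm{Tr}_P(a\cup b_m)\,h_m .
\end{equation}
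Here $\mathrm{Tr}_P$ is pushforward to $\mathrm{Spec}\,k$, and the signs depend only on the degrees and dimensions involved.
\end{construction}

\subsection{Finiteness and formal invariance}
Both properties come from the shape of the symbol \eqref{eq:symbol}.

\begin{lemma}\label{lem:class}
Let $W\subset V$ be as in \textup{(a)}. An element of $H^{c,c}_W(V)$ is determined by its germ at $\eta$. Moreover, $\cl(W)$ lies in the image of $\Ext^c_V(\cO_W,\Omega^c_V)$.
\end{lemma}

\begin{proof}
The sheaf $\Omega^c_V$ is locally free and $V$ is regular. So its local cohomology along a closed subset vanishes in degrees below the codimension. Applying this to the proper closed subsets of $W$, we see that a section of $\mathcal H^c_W(\Omega^c_V)$ over any open set containing $\eta$ is determined by its germ at $\eta$. Applying it to $W$ itself, we get $H^{c,c}_W(V)=H^0(V,\mathcal H^c_W(\Omega^c_V))$ and
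\[
\Ext^c_V(\cO_W,\Omega^c_V)=\Ext^c_V(\cO_W,R\underline{\Gamma}_W\Omega^c_V)=\Hom_V(\cO_W,\mathcal H^c_W(\Omega^c_V)).
\]
The last group consists of the sections killed by the ideal of $W$. The symbol \eqref{eq:symbol} is killed by $t_1,\dots,t_c$, so $\cl(W)$ is such a section.
\end{proof}

\begin{proposition}[Finiteness]\label{prop:finite}
For every pair $(X,Z)$, the space $\Pi_Z(X)$ is contained in the image of $\mathsf E_1(X,Z)$. In particular, it is finite dimensional.
\end{proposition}

\begin{proof}
Let $W\subset P\times Z$ be an integral closed subscheme. By Lemma~\ref{lem:class} and the surjection $\cO_{P\times Z}\to\cO_W$, the class of $W$ in $H_{P\times Z}(P\times X)$ comes from $\mathsf E_1(P\times X,P\times Z)$. By \eqref{eq:kunneth}, we may choose all the $h_m$ in \eqref{eq:action} in the image of $\mathsf E_1(X,Z)$. This image depends on neither $P$ nor $W$.
\end{proof}

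\begin{proposition}[Formal invariance]\label{prop:formal}
Let $(X,Z)$ and $(Y,Z')$ be pairs. An isomorphism $\psi\colon\widehat X_Z\simeq\widehat Y_{Z'}$ of formal $k$-schemes induces a bigraded isomorphism $\Pi_Z(X)\simeq\Pi_{Z'}(Y)$.
\end{proposition}

\begin{proof}
The isomorphism $\psi$ matches the largest ideals of definition. Hence it identifies $Z_n$ with $Z'_n$ for all $n$. It also identifies the completions of $\Omega^i_X$ and $\Omega^i_Y$, compatibly with $d$, since the first of these is $\varprojlim_n\Omega^i_{Z_n/k}$.

The cohomology sheaves of $R\mathcal{H}om_X(\cO_{Z_n},\Omega^i_X)$ are coherent and killed by $I^n$, and the map $\widehat X_Z\to X$ is flat. So $\mathsf E_n(X,Z)$ may be computed on $\widehat X_Z$. Passing to the colimit, we obtain a bigraded isomorphism
\[
\psi_*\colon H_Z(X)\simeq H_{Z'}(Y).
\]
The same construction applies to $\mathrm{id}_P\times\psi$, and gives $\mathrm{id}\otimes\psi_*$ under the K\"unneth isomorphism.

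Let $W\subset P\times Z$ be integral and closed, and let $W'\subset P\times Z'$ be its image. We claim that $\mathrm{id}\otimes\psi_*$ sends $\cl(W)$ to $\cl(W')$. The isomorphism $\mathrm{id}_P\times\psi$ identifies the completions along $W$ and $W'$, so we may work with supports in $W$ and $W'$. By Lemma~\ref{lem:class}, it is enough to compare germs at the generic points. These may be computed in the completed local rings, which $\psi$ identifies.

It remains to check that \eqref{eq:symbol} does not depend on the regular system of parameters in $\widehat\cO_{P\times X,\eta}$. Let $t'=Mt$ be another one, with $M$ an invertible matrix. Then
\[
dt'_1\wedge\cdots\wedge dt'_c\equiv\det(M)\,dt_1\wedge\cdots\wedge dt_c\pmod{\mathfrak m_\eta}.
\]
A generalized fraction with denominator $t'$ depends only on its numerator modulo $\mathfrak m_\eta$. The transformation rule
$\left[\begin{smallmatrix}\det(M)\,\omega\\ t'\end{smallmatrix}\right]=\left[\begin{smallmatrix}\omega\\ t\end{smallmatrix}\right]$
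now proves the claim.

By \eqref{eq:action}, we get $\psi_*([W]_*a)=[W']_*a$ for every $a\in H(P)$. Since $W\mapsto W'$ is a bijection, $\psi_*$ maps $\Pi_Z(X)$ onto $\Pi_{Z'}(Y)$.
\end{proof}

\subsection{Changing the compactification}
To a pair $(X,Z)$ we attach the two-term complex of finite-dimensional bigraded vector spaces
\[
\mathsf C(X,Z)=\bigl[\Pi_Z(X)\xrightarrow{\ \iota\ }H(X)\bigr].
\]

\begin{proposition}\label{prop:excision}
Let $(X,Z)$ and $(Y,Z')$ be pairs with $X$ and $Y$ of pure dimension $d$. If $X\setminus Z\simeq Y\setminus Z'$, then $\mathsf C(X,Z)$ and $\mathsf C(Y,Z')$ are homotopy equivalent. Consequently, for all $i,j$,
\begin{equation}\label{eq:excision}
h^{i,j}(X)-\dim\Pi^{i,j}_Z(X)=h^{i,j}(Y)-\dim\Pi^{i,j}_{Z'}(Y).
\end{equation}
\end{proposition}

\begin{proof}
Put $U=X\setminus Z$ and $U'=Y\setminus Z'$. Let $\Gamma^\circ\subset U\times U'$ be the graph of an isomorphism, and let $\Gamma$ be its closure in $X\times Y$. By separatedness, $\Gamma^\circ$ is closed in both $U\times Y$ and $X\times U'$. Therefore
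\[
\Gamma\subset\Gamma^\circ\cup(Z\times Z').
\]
It follows that $\gamma=[\Gamma]$ is a correspondence from $(X,Z)$ to $(Y,Z')$, and that its transpose $\gamma^t$ is a correspondence in the other direction. By (b), they define maps of complexes between $\mathsf C(X,Z)$ and $\mathsf C(Y,Z')$ that preserve bidegrees.

The refined composite $\gamma^t\circ\gamma$ is a class of dimension $d$ on $\Delta_X\cup(Z\times Z)$. Its restriction to the complement of $Z\times Z$ is $[\Delta_U]$. By the localization sequence for Chow groups,
\[
\gamma^t\circ\gamma=[\Delta_X]+\varepsilon\qquad\text{for some }\varepsilon\in\CH_d(Z\times Z).
\]
View $\varepsilon$ as a correspondence from $(X,X)$ to $(X,Z)$. Taking $P=X$ in the definition of the pure part, we see that it induces a map $\sigma\colon H(X)\to\Pi_Z(X)$. By (b), the same class acts on $\Pi_Z(X)$ as $\sigma\iota$ and on $H(X)$ as $\iota\sigma$. Thus $\sigma$ is a homotopy between $\gamma^t_*\gamma_*$ and the identity.

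The same argument applies to $\gamma_*\gamma^t_*$. Taking Euler characteristics in each bidegree, which Proposition~\ref{prop:finite} allows, gives \eqref{eq:excision}.
\end{proof}

\begin{corollary}\label{cor:reglue}
In Proposition~\ref{prop:excision}, suppose also that $\widehat X_Z\simeq\widehat Y_{Z'}$. Then $h^{i,j}(X)=h^{i,j}(Y)$ for all $i,j$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:formal}, the two subtracted terms in \eqref{eq:excision} are equal.
\end{proof}

\begin{remark}
The homotopy $\sigma$ lands in the pure part because $X$ is smooth and proper, and may therefore serve as the test variety $P$. The closure of a deeper stratum need not be smooth. This is why the argument does not extend by induction to an arbitrary piecewise isomorphism.
\end{remark}

\section{Varieties with the same fibres}

In this section we prove Theorem~\ref{thm:B} and its corollaries. We fix smooth proper varieties $X$ and $Y$ of pure dimension $d$, with morphisms to a variety $S$, and we put $M=X\sqcup Y$.

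\subsection{The ring of relative correspondences}
We first recall the ring on whose simple modules the comparison will take place.

\begin{construction}[{see \cite{CH} and \cite[\S16.1]{Ful}}]
Put $E=\CH_d(M\times_SM)$. Map $(M\times_SM)\times(M\times_SM)$ to $M\times M$ by the two middle projections. The inverse image of the diagonal $\Delta\colon M\to M\times M$ is $M\times_SM\times_SM$. Since $\Delta$ is a regular embedding, we may define
\begin{equation}\label{eq:product}
\beta\circ\alpha=p_{13*}\Delta^!(\alpha\times\beta).
\end{equation}
This makes $E$ an associative ring. Its unit is $e_X+e_Y$, where $e_X=[\Delta_X]$ and $e_Y=[\Delta_Y]$ are orthogonal idempotents. Pushforward to $M\times M$ is a ring homomorphism $E\to\End(\fh(X)\oplus\fh(Y))$.

For a closed subset $C\subset S$, let $N_C=\CH_d(M\times_SM\times_SC)$. Formula \eqref{eq:product} makes $N_C$ an $E$-bimodule, and also defines a product on $N_C$. The image $E_C$ of $N_C$ in $E$ is a two-sided ideal, and
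\[
E_\emptyset=0,\qquad E_S=E,\qquad E_{C\cup C'}=E_C+E_{C'}.
\]
\end{construction}

\begin{construction}[The ring of a fibre]\label{cons:fibre}
Suppose that $C$ is irreducible, with generic point $s$. Put $F=(M_s)_\red$ and
\[
J_s=\CH_{d-\dim C}(F\times_{\kappa(s)}F).
\]
The Chow group of a generic fibre is the colimit of the Chow groups over dense open subsets of the base. So the localization sequence gives an exact sequence
\begin{equation}\label{eq:generic}
\bigoplus_{C'\subsetneq C}N_{C'}\longrightarrow N_C\longrightarrow J_s\longrightarrow0 .
\end{equation}
Formula \eqref{eq:product} commutes with restriction to open subsets of $S$. Hence $J_s$ inherits a product, in general without unit, and the structure of an $E$-bimodule. Left multiplication by $e_X$ projects onto the cycles supported on $F\times_{\kappa(s)}(X_s)_\red$, and similarly for $e_Y$.
\end{construction}

\begin{lemma}\label{lem:centralizer}
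Suppose that $X$ and $Y$ agree at $s$. Then there are additive involutions $\lambda$ and $\rho$ of $J_s$ such that, for all $\alpha,\beta\in J_s$,
\[
\beta\circ\lambda(\alpha)=\rho(\beta)\circ\alpha,\qquad \lambda(e_X\circ\alpha)=e_Y\circ\lambda(\alpha).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the involution of $F$ that equals $\varphi$ on $(X_s)_\red$ and $\varphi^{-1}$ on $(Y_s)_\red$. By hypothesis,
\begin{equation}\label{eq:tangent}
\tau^*[T_M|_F]=[T_M|_F]\quad\text{in }K^0(F).
\end{equation}
Put $\lambda=(\mathrm{id}\times\tau)_*$ and $\rho=(\tau\times\mathrm{id})_*$. The second identity holds because $\tau$ exchanges the two parts of $F$.

For the first identity, choose a dense open subset $C^\circ\subset C$ such that $\tau$ extends to an involution of $\mathcal F=(M\times_SC^\circ)_\red$ over $C^\circ$. Let $V,W\subset\mathcal F\times_{C^\circ}\mathcal F$ be integral closed subschemes of dimension $d$. Since $\mathcal F\to M$ is an immersion, the inverse image of $\Delta$ in $V\times W$ is the scheme
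\[
D(V,W)=V\times_{p_2,\mathcal F,p_1}W .
\]
Let $m\colon D(V,W)\to\mathcal F$ be the middle projection. The normal bundle of $\Delta$ is $T_M$, so \cite[Prop.~6.1(a)]{Ful} gives
\begin{equation}\label{eq:segre}
[W]\circ[V]=p_{13*}\bigl\{c(m^*T_M)\cap s(D(V,W),V\times W)\bigr\}_d .
\end{equation}
The embedding of $\mathcal F$ in $M$ enters this formula only through the Chern class.

Now put $V'=(\mathrm{id}\times\tau)(V)$ and $W'=(\tau\times\mathrm{id})(W)$. The isomorphism
\[
(\mathrm{id}\times\tau)\times(\tau\times\mathrm{id})\colon V\times W'\longrightarrow V'\times W
\]
carries $D(V,W')$ onto $D(V',W)$, so it matches their Segre classes. It commutes with $p_{13}$, and the two middle projections differ by $\tau$. Therefore the expressions \eqref{eq:segre} for $[W']\circ[V]$ and $[W]\circ[V']$ differ only in that $c(m^*T_M)$ is replaced by $c(m^*\tau^*T_M)$. By \eqref{eq:tangent}, they agree on the fibre over $s$. Since the classes of such subschemes generate $J_s$, the lemma follows.
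\end{proof}

\subsection{Simple modules}
In this subsection we assume that $X$ and $Y$ agree at every point of $S$. The next proposition passes from individual fibres to the whole ring.

\begin{proposition}\label{prop:simple}
Let $R$ be a commutative ring and $\Sigma$ a simple left module over $E_R=E\otimes_{\mathbb Z}R$. Then $e_X\Sigma\simeq e_Y\Sigma$ as $R$-modules.
\end{proposition}

\begin{proof}
Choose a closed subset $C\subset S$ that is minimal subject to $E_C\Sigma\neq0$. It is nonempty, and it is irreducible because $E_{C'\cup C''}=E_{C'}+E_{C''}$. Let $s$ be its generic point. By minimality and \eqref{eq:generic}, the action of $N_C$ on $\Sigma$ factors through $J_s$.

Since $E_C$ is a two-sided ideal, both $E_C\Sigma$ and $\{v\in\Sigma:E_Cv=0\}$ are submodules of $\Sigma$. Simplicity therefore gives
\begin{equation}\label{eq:nondegenerate}
J_s\Sigma=\Sigma,\qquad\{v\in\Sigma:J_sv=0\}=0 .
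\end{equation}
Take $\lambda$ and $\rho$ from Lemma~\ref{lem:centralizer}, and define
\[
\theta\Bigl(\sum_n\alpha_nv_n\Bigr)=\sum_n\lambda(\alpha_n)v_n\qquad(\alpha_n\in J_s,\ v_n\in\Sigma).
\]
To see that this is well defined, suppose that $\sum_n\alpha_nv_n=0$. For every $\beta\in J_s$ we have
\[
\beta\sum_n\lambda(\alpha_n)v_n=\rho(\beta)\sum_n\alpha_nv_n=0 .
\]
The second part of \eqref{eq:nondegenerate} shows that $\sum_n\lambda(\alpha_n)v_n=0$. By the first part, $\theta$ is defined on all of $\Sigma$. It is an $R$-linear involution, and $\theta e_X=e_Y\theta$. So it maps $e_X\Sigma$ isomorphically onto $e_Y\Sigma$.
\end{proof}

\begin{proposition}\label{prop:summand}
For some $N$, the motive $\fh(X)$ is a direct summand of $\fh(Y)^{\oplus N}$. The same holds with $X$ and $Y$ exchanged.
\end{proposition}

\begin{proof}
Suppose that the ideal $Ee_YE$ is not all of $E$. Then there is a simple $E$-module $\Sigma$ with $e_Y\Sigma=0$. Proposition~\ref{prop:simple} with $R=\mathbb Z$ gives $e_X\Sigma=0$, so $\Sigma=0$, which is absurd.

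We may therefore write $e_X=\sum_{n=1}^Na_n\circ b_n$ with $a_n\in e_XEe_Y$ and $b_n\in e_YEe_X$. The $b_n$ define a morphism $\fh(X)\to\fh(Y)^{\oplus N}$, and the $a_n$ define a retraction of it. The other statement follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:realization}
Let $R$ be a noetherian local ring and $\Phi$ an additive functor from Chow motives to finitely generated $R$-modules. Then some element of $e_YE_Re_X$ induces an isomorphism $\Phi(\fh(X))\simeq\Phi(\fh(Y))$.
\end{proposition}

\begin{proof}
Let $A$ be the image of $E_R$ in $\End_R(\Phi(\fh(M)))$. It is a finite $R$-algebra. So its quotient $\overline A$ by the Jacobson radical is semisimple, and its simple modules have finite length over $R$ \cite[\S20]{Lam}.

For a simple $A$-module $\Sigma$ we have $\Hom_A(\overline Ae_X,\Sigma)=e_X\Sigma$. Thus the multiplicity of $\Sigma$ in $\overline Ae_X$ is
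\[
\mathrm{length}_R(e_X\Sigma)\big/\mathrm{length}_R(\End_A\Sigma),
\]
and likewise for $e_Y$. Proposition~\ref{prop:simple} now gives $\overline Ae_X\simeq\overline Ae_Y$. Finitely generated projective modules that are isomorphic modulo the radical are isomorphic \cite[(19.27)]{Lam}, so $Ae_X\simeq Ae_Y$.

Hence there are $u\in e_YAe_X$ and $v\in e_XAe_Y$ with $vu=e_X$ and $uv=e_Y$. Any lift of $u$ to $e_YE_Re_X$ has the required property.
\end{proof}

Taking $R=k$ and $\Phi=H^{i,j}$ completes the proof of Theorem~\ref{thm:B}.

\subsection{Flat families and flops}
We finish by checking the hypothesis of Theorem~\ref{thm:B} in the cases announced in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $f\colon X\to S$ be the given map. The two maps have the same image. This image is open, and it is smooth over $k$ by faithfully flat descent. So we may assume that $S$ is smooth.

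The cotangent complex of $f$ is then the two-term complex $[f^*\Omega^1_S\to\Omega^1_X]$. Since $f$ is flat, its restriction to $X_s$ is $\mathbb L_{X_s/\kappa(s)}$. The fibre $X_s$ is projective, so a perfect complex on it has a class in $K^0(X_s)$. We obtain
\[
[T_X|_{X_s}]=[\mathbb L^\vee_{X_s/\kappa(s)}]+r\,[\cO_{X_s}],
\]
where $r$ is the rank of $\Omega^1_S$ at $s$. The same formula holds for $Y$. Its right side is preserved by every $\kappa(s)$-isomorphism $X_s\simeq Y_s$. Restricting to the reduced fibres, we see that $X$ and $Y$ agree at $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flop}]
We use Koll\'ar's description of flops by local involutions \cite[\S2]{Kol}. Fix $s\in S$ and put $B=\widehat\cO_{S,s}$, which is a normal domain. If $B$ is regular, both small morphisms are isomorphisms near $s$, and there is nothing to prove.

Otherwise, choose a coefficient field of $B$ containing $k$. This field is infinite. By Weierstrass preparation, $B$ is free of rank two over a power series subring $B_0$ with the same coefficient field. Let $\nu(b)=\mathrm{Tr}_{B/B_0}(b)-b$ be the standard involution of this quadratic algebra. It is $k$-linear and acts trivially on the residue field. It is the identity when the extension is inseparable.

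Let $\mathfrak p$ be a height one prime of $B$. It lies over a principal prime $(h)$ of the factorial ring $B_0$. The divisor $\mathfrak p+\nu(\mathfrak p)$ equals $\mathrm{div}(h)$ or $\mathrm{div}(h^2)$. So $\nu$ acts as $-1$ on the class group of $B$.

By hypothesis,
\[
X=\mathrm{Proj}_S\bigoplus_{n\ge0}\cO_S(nD),\qquad Y=\mathrm{Proj}_S\bigoplus_{n\ge0}\cO_S(-nD).
\]
The formation of these divisorial algebras commutes with the flat base change to $B$. Hence there is an isomorphism of $k$-schemes $X\times_S\mathrm{Spec}\,B\simeq Y\times_S\mathrm{Spec}\,B$ covering $\nu$.

This isomorphism identifies the reduced closed fibres over $\kappa(s)$, and it identifies their first infinitesimal neighbourhoods over $k$. These neighbourhoods are unchanged by completing $\cO_{S,s}$. The restriction of $\Omega^1_{X/k}$ to $(X_s)_\red$ is also the restriction of the sheaf of differentials of its first infinitesimal neighbourhood, and likewise for $Y$. So the restricted tangent bundles correspond, and $X$ and $Y$ agree at $s$.
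\end{proof}

\begin{example}
Let $X$ be a smooth proper variety mapping to a smooth curve $C=C_1\cup C_2$, with $C_1$ and $C_2$ open. Let $g$ be any automorphism of $X|_{C_1\cap C_2}$ over $C_1\cap C_2$. Gluing $X|_{C_1}$ to $X|_{C_2}$ along $g$ gives a smooth proper variety $Y$. Either theorem shows that $X$ and $Y$ have the same Hodge numbers. Nothing needs to be known about the singularities of the remaining fibres, or about the indeterminacy of $g$ along them.
\end{example}

\end{document}
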